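\documentclass[journal, onecolumn, draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\List}{\mathcal{Z}}
\newcommand{\Pe}{\mathsf{P}_{\text{e}}}
\newcommand{\Er}{E_{\text{r}}}
\newcommand{\EBSC}{E^{\text{BSC}}}
\newcommand{\Rcrit}{R_{\text{crit}}}
\newcommand{\RLP}{R_{\text{LP}}}
\newcommand{\ELP}{E_{\text{LP}}}
\newcommand{\dH}{d_{\text{H}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eb}{\bar\epsilon}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Matching Bounds on the Reliability Function of Typewriter Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove upper bounds on the reliability function of typewriter channels that meet the known lower bounds below the critical rate. For an even number $q$ of inputs and crossover probability $\epsilon\le 1/9$, the reliability function equals that of the binary symmetric channel shifted by $\log(q/2)$, at every rate. For even $q$ and $\epsilon\le 2/5$ we determine its limit at the zero-error capacity, closing a gap left by Dalai and Polyanskiy; for larger $\epsilon$ the remaining gap is below $0.003$ nats. For $q=5$ and $\epsilon\ge1/50$ the random coding exponent is shown to be exact on an interval below the critical rate. When $\epsilon=1/2$, this interval covers $82\%$ of the rates between the zero-error capacity and the capacity. The main tool is an entropy inequality for the number of codewords compatible with the output. It shows that a balanced form of the union bound is exponentially tight unless the error exponent is below an explicit constant.
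\end{abstract}

\section{Introduction}

Let $q\ge4$ and $0<\epsilon\le1/2$. The typewriter channel maps an input $X\in\Z_q$ to
\[
Y=X+Z \bmod q,\qquad \PP[Z=1]=\epsilon,\quad \PP[Z=0]=1-\epsilon .
\]
We study its reliability function
\[
E(R)=\limsup_{n\to\infty}\frac1n\log\frac1{\Pe(\lceil e^{nR}\rceil,n)},
\]
where $\Pe(M,n)$ is the least average error probability of a code with $M$ words of length $n$. The words may be assumed distinct. Logarithms are natural. We write $\bar x=1-x$, $x^+=\max\{x,0\}$ and $\alpha=\sqrt{\epsilon\eb}$. The binary entropy is $h$, and $h_k(x)=h(x)+x\log(k-1)$.

The rates of interest lie between the zero-error capacity $C_0$ and the capacity $C=\log q-h(\epsilon)$. One has $C_0=\log(q/2)$ for even $q$ \cite{shannon} and $C_0=\log\sqrt5$ for $q=5$ \cite{lovasz}. We leave out the case of even $q$ with $\epsilon=1/2$, in which $C_0=C$. The best bounds we know of below the critical rate are those of Dalai and Polyanskiy \cite{DP}, and their upper and lower bounds do not meet there. They single out the gap at $R=\log(q/2)$, for even $q$, as an open problem.

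This paper gives upper bounds that do meet the lower bounds. Section~\ref{sec:known} recalls what is known. In Section~\ref{sec:union} we prove a reverse union bound for arbitrary codes, and in Section~\ref{sec:upper} we derive three converses. The first (Section~\ref{sec:spectrum}) uses the spectrum of the code and applies to every $q$ and $\epsilon$. Among other things it gives, for $q=5$ and $\epsilon=1/2$,
\begin{equation}\label{eq:main5}
E(R)=\log(5/2)-R,\qquad 0.8246\le R\le C,
\end{equation}
where $C_0\approx0.8047$ and $C\approx0.9163$. The second (Section~\ref{sec:binary}) is a reduction to binary codes. With $\EBSC$ the reliability function of the binary symmetric channel (BSC) of crossover probability $\epsilon$, it shows that for even $q$ and $\epsilon\le1/9$
\begin{equation}\label{eq:maineven}
E(R)=\EBSC\bigl(R-\log(q/2)\bigr),\qquad C_0<R<C .
\end{equation}
The third (Section~\ref{sec:interp}) interpolates in the crossover probability. It shows that for even $q$ and $\epsilon\le2/5$
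\begin{equation}\label{eq:mainzero}
\lim_{R\downarrow C_0}E(R)=\frac12\log\frac1{2\alpha}.
\end{equation}
We expect \eqref{eq:maineven} and \eqref{eq:mainzero} to hold for all $\epsilon<1/2$, but we have not proved this; see Remark~\ref{rem:open}.

\section{Classical bounds and earlier results}\label{sec:known}

\subsection{Background on random coding and sphere packing}

Put
\[
\epsilon_*=\frac{\sqrt\epsilon}{\sqrt\epsilon+\sqrt{\eb}},\qquad
\Rcrit=\log q-h(\epsilon_*),\qquad R_0=\log\frac q{1+2\alpha}.
\]
The random coding bound \cite{gallager} states that $E(R)\ge\Er(R)$, where $\Er(R)=R_0-R$ for $R\le\Rcrit$. On $[\Rcrit,C]$ it meets the sphere packing bound \cite{SGB}, and both are shifts by $\log(q/2)$ of their BSC counterparts \cite[Sec.~II]{DP}. At the critical rate,
\[
\Er(\Rcrit)=J(\epsilon_*),\qquad\text{where } J(b)=h(b)+\log(b^2+\bar b^2).
\]
The straight line bound \cite{SGB} says that the segment joining a point of an upper bound on $E$ to a point of the sphere packing curve at a higher rate is again an upper bound. In particular, for $R'<\Rcrit$,
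\begin{equation}\label{eq:SL}
E(R')\le R_0-R'\quad\Longrightarrow\quad E(R)=\Er(R)\ \text{ for all } R\in[R',C].
\end{equation}

Two words are confusable when their difference $\bm v$ lies in $\{0,\pm1\}^n$. Let $d(\bm v)$ be the number of nonzero entries of $\bm v$, and let $I(\bm v)=\sum_iv_i\in\Z$ be its \emph{imbalance}. For a code $\Code$ and an integer $\Delta\ge0$ define
\[
B_\Delta(\Code)=\frac1{|\Code|}\sum\alpha^{d(\bm c'-\bm c)},
\]
the sum being over ordered pairs of distinct confusable codewords with $|I(\bm c'-\bm c)|\le\Delta$. The union bound reads $\Pe\le B_n(\Code)$.

\subsection{Earlier bounds below the critical rate}

For even $q$, Dalai and Polyanskiy use the codes $\{0,2,\dots,q-2\}^n+\Code_2$ with $\Code_2$ binary. They deduce that $E(R)$ is at least the shifted expurgated exponent of the BSC \cite[Th.~2]{DP}. Their construction gives slightly more. Modulo $2$, the output is the BSC output for a word of $\Code_2$, and decoding that word reveals the noise. Hence
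\begin{equation}\label{eq:lower}
E(R)\ge\EBSC\bigl(R-\log(q/2)\bigr)\qquad(q\text{ even}).
\end{equation}
Their converse \cite[Th.~4]{DP} rests on the minimum distance of a binary subcode. Together with sphere packing, it leaves
\begin{equation}\label{eq:gap}
\frac12\log\frac1{2\alpha}\le\lim_{R\downarrow C_0}E(R)\le\min\Bigl\{\frac12\log\frac1\alpha,\ \log\frac1{2\alpha}\Bigr\}.
\end{equation}
The recent improvements \cite{openai,AG} of the linear programming bounds \cite{MRRW} sharpen that converse at higher rates. They do not affect \eqref{eq:gap}, where the distance bound is already tight.

For odd $q$, the converses of \cite{DP} combine Lov\'asz's construction with linear programming. For $\epsilon=1/2$ they also use a spectrum estimate in the manner of Kalai and Linial \cite{KL}, which is turned into an error bound by a second moment inequality.

For the BSC, converses based on the spectrum are due to Litsyn \cite{litsyn}, Barg and McGregor \cite{BM} and Burnashev \cite{bur1,bur2}. The last three papers show that the random coding exponent is exact on an interval below the critical rate. The alternative between a tight union bound and a crowded neighborhood is explicit in \cite{BM}. Theorem~\ref{th:union} below is an alternative of the same kind, obtained by a different argument.

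\section{Tightness of the union bound}\label{sec:union}

Let $\omega=\epsilon/\eb$, and for $u,v\ge0$ let
\[
\ent(u,v)=\epsilon u\log u+\eb v\log v-(\epsilon u+\eb v)\log(\epsilon u+\eb v).
\]
Our bounds involve the constant
\begin{equation}\label{eq:kappa}
\kappa=\kappa(\epsilon)=\sup_m\frac{\sum_j\omega^jm_j\ent(m_j+m_{j+1},\,m_j+m_{j-1})}{\sum_j\omega^jm_j\,[\epsilon(m_j+m_{j+1})+\eb(m_j+m_{j-1})]},
\end{equation}
where $m$ ranges over the nonzero, nonnegative, finitely supported sequences on $\Z$.

\begin{theorem}\label{th:union}
Let $\Code\subseteq\Z_q^n$, $n\ge2$, have error probability $\Pe$, and let $\Delta\ge0$ be an integer. There is a subcode $\Code'$ with $|\Code'|\ge|\Code|/2$ such that
\[
\Pe\ge e^{-O(\Delta+\log n)}\min\bigl\{B_\Delta(\Code'),\,e^{-n\kappa}\bigr\}.
\]
The implied constant depends only on $\epsilon$.
\end{theorem}

\begin{theorem}\label{th:kappa}
We have $J(\epsilon_*)\le\kappa\le\max_{0\le b\le\epsilon_*}J(b)<0.1301$. If $\epsilon\le1/50$, then $\kappa=J(\epsilon_*)$. If $\epsilon\ge1/4$, then with $t=1-2\epsilon$
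\begin{equation}\label{eq:kappa2}
\kappa\le0.0858+0.0393\,t+0.0422\,t^2 .
\end{equation}
\end{theorem}

\begin{remark}
For $\epsilon\le1/50$, the threshold $\kappa$ is thus exactly the value of $E$ at the critical rate.
\end{remark}

We use two standard facts. Write $\Ent f=\EE[f\log f]-\EE f\log\EE f$. For a nonnegative function of independent variables,
\begin{equation}\label{eq:subadd}
\Ent f\le\sum_i\EE\Ent_if,
\end{equation}
where $\Ent_i$ is taken over the $i$th variable alone \cite[Th.~4.10]{BLM}. The two-point logarithmic Sobolev inequality \cite{DSC}, \cite[Th.~5.2]{BLM} states that
\begin{equation}\label{eq:lsi}
\ent(u,v)\le c_\epsilon(\sqrt u-\sqrt v)^2,\qquad c_\epsilon=\frac{\epsilon\eb}{\eb-\epsilon}\log\frac{\eb}{\epsilon},\quad c_{1/2}=\frac12 .
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{th:union}]
If $\Pe=0$ there are no confusable pairs, so assume $\Pe>0$. Let $\bm Z\in\{0,1\}^n$ be the noise and $|\cdot|$ the Hamming weight. Let $\pi(\bm c)$ be the probability that $\bm c+\bm Z=\bm c'+\bm z'$ for some codeword $\bm c'\ne\bm c$ and some $\bm z'\in\{0,1\}^n$ whose weight is within $\Delta$ of $|\bm Z|$.

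At a given output, every codeword except the decoded one is in error. If the decoded word has a competitor $\bm c'$ as above, its likelihood is at most $\omega^{-\Delta}$ times that of $\bm c'$. So the average of $\pi(\bm c)$ is at most $2\omega^{-\Delta}\Pe$. Let $\Code'$ consist of the codewords with
\[
\pi(\bm c)\le\pi_*:=4\omega^{-\Delta}\Pe .
\]
It contains at least half of $\Code$.

We now add a coordinate that records the weight of the noise. In the group $\Z_q^n\times\Z$ put $\bm u_i=(\bm e_i,1)$ and $\tilde{\bm z}=\sum_iz_i\bm u_i=(\bm z,|\bm z|)$. Let $\mathcal D=\Code'\times\{0,\dots,\Delta\}$. Draw $\bm X=(\bm c,k)\in\mathcal D$ with probability proportional to $\omega^k$, independently of $\bm Z$, and let
\[
L=\bigl|\{(\bm x,\bm z)\in\mathcal D\times\{0,1\}^n:\ \bm x+\tilde{\bm z}=\bm X+\tilde{\bm Z}\}\bigr| .
\]
Then $1\le L\le2^n$. Distinct pairs counted by $L$ involve distinct codewords, so $\PP[L\ge2\mid\bm X]\le\pi_*$.

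Consider a confusable pair for which $\bm c'-\bm c$ has parameters $d$ and $I$, with $|I|\le\Delta$. The word $\bm c'$ is compatible with $\bm c+\bm Z$ with probability $\alpha^d\omega^{I/2}$. It is then counted by $L$ provided $0\le k+I\le\Delta$. Keeping only $k=(-I)^+$ gives
\begin{equation}\label{eq:pairs}
\EE[L-1]\ge\frac{\omega^{\Delta/2}}{\Delta+1}B_\Delta(\Code').
\end{equation}

Next we bound the entropy of $L-1$ as a function of $\bm Z$, with $\bm X$ fixed. Choose $i$, and let $L_1,L_0$ be the values of $L$ when $Z_i$ is set to $1,0$. Define
\[
m(\bm u)=\bigl|\{(\bm x,\bm z):z_i=0,\ \bm x+\tilde{\bm z}=\bm u\}\bigr|,\qquad \bm U=\bm X+\tilde{\bm Z}-Z_i\bm u_i .
\]
Then
\[
L_1=m(\bm U)+m(\bm U+\bm u_i),\qquad L_0=m(\bm U)+m(\bm U-\bm u_i).
\]
Along a line $\{\bm u+j\bm u_i:j\in\Z\}$, the law of $\bm U$ is proportional to $\omega^jm(\bm u+j\bm u_i)$. This is the weighting in \eqref{eq:kappa}.

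Let $\mathcal A_i$ be the event $\max\{L_0,L_1\}\ge2$. It has probability at most $\pi_*/\epsilon$. Its complement corresponds to the entries of $m$ that equal $1$ and have two zero neighbors on their line. Deleting these entries does not alter the other terms of \eqref{eq:kappa}. Applying \eqref{eq:kappa} to each line after the deletion, and summing,
\[
\EE[\ent(L_1,L_0)1_{\mathcal A_i}]\le\kappa\,\EE[L1_{\mathcal A_i}]\le\kappa\,\EE[L-1]+\kappa\pi_*/\epsilon .
\]
For $u\ge1$ we have $0\le u\log u-(u-1)\log(u-1)\le1+\log u$. Hence $\ent(L_1-1,L_0-1)\le\ent(L_1,L_0)+n+1$, and the left side vanishes outside $\mathcal A_i$. Since $\kappa<1$ by Theorem~\ref{th:kappa}, inequality \eqref{eq:subadd} gives
\[
\EE\Ent(L-1\mid\bm X)\le n\kappa\,\EE[L-1]+n(n+2)\pi_*/\epsilon .
\]
On the other hand, Jensen's inequality gives $\Ent f\ge\EE f\cdot\log(1/\PP[f>0])$. Therefore
\[
\EE[L-1]\Bigl(\log\frac1{\pi_*}-n\kappa\Bigr)\le\frac{n(n+2)}\epsilon\,\pi_* .
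\]
So either $\pi_*\ge e^{-n\kappa-1}$ or $\EE[L-1]\le n(n+2)\pi_*/\epsilon$. Together with \eqref{eq:pairs}, this proves the theorem.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:kappa}]
Put $N_j=m_j+m_{j+1}$. The denominator in \eqref{eq:kappa} equals $\epsilon\sum_j\omega^jN_j^2$, and we scale $m$ to make it $1$. Choose $j$ with probability $\epsilon\omega^jN_j^2$ and let $b=m_j/N_j$. Then $Q=\sum_j\omega^jm_j^2$ satisfies
\[
Q=\EE[b^2]/\epsilon=\EE[\bar b^2]/\eb=\EE[b^2+\bar b^2].
\]
For $m_j>0$ let $S_j=(\epsilon N_j+\eb N_{j-1})/m_j$, so that $\sum_j\omega^jm_j^2S_j=1$. By homogeneity, the numerator is
\begin{equation}\label{eq:num}
\sum_j\omega^jm_j^2\ent\Bigl(\frac{N_j}{m_j},\frac{N_{j-1}}{m_j}\Bigr)=\EE h(b)-\sum_j\omega^jm_j^2S_j\log S_j\le\EE h(b)+\log Q .
\end{equation}
The entropy $h(b)$ is a concave function of $b\bar b$. So the right side is at most $J(b_0)$, where $b_0\le1/2$ solves $b_0\bar b_0=\EE[b\bar b]$. By Cauchy--Schwarz, $\EE[b\bar b]\le\alpha Q=\alpha(1-2\EE[b\bar b])$, which means $b_0\le\epsilon_*$. Taking $m_j=\omega^{-j/2}$ on a long interval shows that $\kappa\ge J(\epsilon_*)$.

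With $x=1-2b$,
\[
J'(b)=\frac{2x}{1+x^2}\Bigl[(1+x^2)\frac{\artanh x}x-2\Bigr].
\]
The bracket increases with $x$. It is positive at $b=1/8$ and negative at $b=0.13$. Thus $J$ increases on $[0,1/8]$, which settles the case $\epsilon\le1/50$, that is, $\epsilon_*\le1/8$. Moreover, $\max J\le J(1/8)+0.005J'(1/8)<0.1301$.

For \eqref{eq:kappa2}, note that the mixed derivative of $\ent$ is negative. Hence $\ent(u,v)\le\ent(u,1)+\ent(1,v)$ for $u,v\ge1$. By \eqref{eq:lsi}, the left side of \eqref{eq:num} is then at most
\[
c_\epsilon\,\EE\bigl[\phi(b)/\epsilon+\phi(\bar b)/\eb\bigr],\qquad \phi(b)=b(1-\sqrt b)^2\le\tfrac1{16}.
\]
With $y=\sqrt b+\sqrt{\bar b}\in[1,\sqrt2]$ we have $\phi(b)+\phi(\bar b)=2-y(3-y^2)-(y^2-1)^2/2$. Its derivative in $y$ is $(y^2-1)(3-2y)\ge0$, so it is at most $\frac32-\sqrt2$. It follows that
\[
\kappa\le\frac{c_\epsilon}{\eb}\Bigl(\frac32-\sqrt2\Bigr)+\frac{c_\epsilon}{16}\Bigl(\frac1\epsilon-\frac1{\eb}\Bigr)=\frac{\artanh t}t\Bigl[\Bigl(\frac32-\sqrt2\Bigr)(1-t)+\frac t8\Bigr].
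\]
Finally, $\artanh t\le t(1+0.4t^2)$ for $t\le1/2$.
\end{IEEEproof}

\section{New upper (converse) bounds on $E(R)$}\label{sec:upper}

The first two bounds follow from Theorem~\ref{th:union} and lower bounds on $B_\Delta$. The third needs a separate argument, because it concerns exponents that may be smaller than $\kappa$.

\subsection{Bound via the spectrum of balanced pairs}\label{sec:spectrum}

Let $q'=2$ for even $q$ and $q'=1+1/\cos(\pi/q)$ for odd $q$. Then $q/q'$ is the Lov\'asz number of the $q$-cycle. As in \cite{DP}, let
\[
\RLP(\delta)=\log\frac q{q'}+h_{q'}(\xi),\qquad \xi=\frac1{q'}\Bigl(\sqrt{(q'-1)\bar\delta}-\sqrt\delta\Bigr)^2 .
\]
This function decreases from $\log q$ to $\log(q/q')$ on $[0,1-1/q']$. Put $\delta_*=2\alpha/(1+2\alpha)$ and $R_1=\RLP(\delta_*)$.

\begin{theorem}\label{th:LP}
For all $q$ and $\epsilon$, and $\log(q/q')<R<C$, we have $E(R)\le\max\{\ELP(R),\kappa\}$, where
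\[
\ELP(R)=\log q-R-h_3(\delta)+\delta\log\frac1\alpha,\qquad\delta=\max\{\delta_*,\RLP^{-1}(R)\}.
\]
For $R\ge R_1$ one has $\ELP(R)=R_0-R$.
\end{theorem}

The proof uses Delsarte's method with the combination of \cite{lovasz} and \cite{MRRW} introduced in \cite{DP}. The polynomial is built from an eigenvector, as in \cite{BN,NS}. The new ingredient is a term that removes unbalanced pairs, which is what allows $\epsilon<1/2$. It serves the same purpose as Berlekamp's argument at zero rate \cite{SGB}.

\begin{IEEEproof}
By continuity we may increase $\delta$ slightly, so that $\delta_*\le\delta<1-1/q'$ and $R>\RLP(\delta)$. For odd $q$ we also decrease $q'$ slightly, keeping these inequalities and $q'>2$. The final bound does not involve $q'$. By Theorem~\ref{th:union} with $\Delta=\lfloor n^{3/4}\rfloor$, it is enough to show that every code $\Code$ of size $M\ge e^{nR}/2$ satisfies
\begin{equation}\label{eq:LPgoal}
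B_\Delta(\Code)\ge Mq^{-n}e^{nh_3(\delta)-o(n)}\alpha^{\delta n}.
\end{equation}
Set
\begin{equation}\label{eq:param}
a=\sqrt{q'-1}\ge1,\qquad\eta=\sqrt{\delta/\bar\delta},\qquad\rho=\frac{a-\eta}{1+a\eta}.
\end{equation}
Then $0<\rho<a$, and direct calculation gives
\[
\xi=\frac{\rho^2}{1+\rho^2},\qquad\eta=\frac{a-\rho}{1+a\rho},\qquad\bar\delta=\frac{(1+a\rho)^2}{q'(1+\rho^2)} .
\]

\emph{The polynomial.} Let $\chi(0)=a$ and $\chi(1)=-1/a$. The functions $\chi_S(\bm v)=\prod_{i\in S}\chi(v_i)$ on $\{0,1\}^n$ are orthonormal for the Bernoulli$(1-1/q')$ product measure. Let $\mathcal K$ be the cone of their nonnegative combinations. It is closed under products, since $\chi^2=1+(a-1/a)\chi$.

Put $K_k=\binom nk^{-1/2}\sum_{|S|=k}\chi_S$. We have $n-|\bm v|=(n+a\sum_i\chi(v_i))/q'$. In the basis $(K_k)$, multiplication by this function is a symmetric tridiagonal matrix with entries
\[
T_{k,k}=\frac{n+k(a^2-1)}{q'},\qquad T_{k,k+1}=\frac{a\sqrt{(k+1)(n-k)}}{q'} .
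\]
For $|k-\xi n|\le\sqrt n$ the row sums are $n\bar\delta+O(\sqrt n)$. So the principal submatrix on this window has Perron eigenvalue $\lambda=n\bar\delta+O(\sqrt n)$. Let $P=\sum_kp_kK_k$, where $(p_k)$ is its nonnegative unit eigenvector. Then $P$ and $(n-|\bm v|-\lambda)P$ belong to $\mathcal K$. Hence so do $P^2$ and $(n-|\bm v|-\lambda)P^2$, and the coefficient of $\chi_\emptyset$ in $P^2$ is $1$. Also
\begin{equation}\label{eq:P0}
P(\bm 0)^2\le\sum_{|k-\xi n|\le\sqrt n}\binom nka^{2k}=e^{nh_{q'}(\xi)+o(n)} .
\end{equation}

For $|\bm v|=d$, the sum $\sum_{|S|=k}\chi_S(\bm v)$ is the coefficient of $\zeta^k$ in $(1+a\zeta)^{n-d}(1-\zeta/a)^d$. On the circle $|\zeta|=\rho$, the logarithm of the modulus of this polynomial is concave in $\cos\arg\zeta$. Its derivative in that variable at $\zeta=\rho$ is $a\rho(\delta n-d)/(\bar\delta(a-\rho)^2)$. If $d\le\delta n+O(\sqrt n)$, the maximum modulus is therefore attained at $\zeta=\rho$, up to a factor $e^{O(\sqrt n)}$. In the window we have $\binom nk\rho^{2k}=(1+\rho^2)^ne^{o(n)}$, so Cauchy's estimate yields
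\begin{equation}\label{eq:Pd}
(a^2/2)^dP(\bm v)^2\le e^{o(n)}(q'\bar\delta)^n(\eta^2/2)^d,\qquad d\le\delta n+O(\sqrt n).
\end{equation}

\emph{The kernel.} For $F\in\mathcal K$ define $F^\sharp(\bm x)=(a^2/2)^{d(\bm x)}F(|x_1|,\dots,|x_n|)$ on $\{0,\pm1\}^n$, and $F^\sharp=0$ elsewhere in $\Z_q^n$. The Fourier transform of $\chi_S^\sharp$ is
\[
g(\bm\nu)=\prod_{i\in S}a(1-\cos\nu_i)\prod_{i\notin S}(1+a^2\cos\nu_i),\qquad\bm\nu\in\tfrac{2\pi}q\Z^n .
\]
By the choice of $q'$, the function $g$ is nonnegative in a real neighborhood of each such $\bm\nu$. The transform of $-I^2\chi_S^\sharp$ is the second derivative $g''$ of $g$ in the direction $(1,\dots,1)$. Where $g=0$ we have $g''\ge0$. Where $g>0$ we have $g''\ge g\cdot(\log g)''\ge-Kng$, for a constant $K=K(q,a)\geq0$. Thus $(Kn-I^2)F^\sharp$ has a nonnegative transform for every $F\in\mathcal K$. Consequently
\[
f=\Bigl[(n-d-\lambda)+1+\frac{Kn-I^2}{\sqrt n}\Bigr](P^2)^\sharp
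\]
satisfies $\hat f\ge0$ and $\hat f(\bm0)\ge(q')^n$. Plancherel's identity gives
\[
\frac1M\sum_{\bm c,\bm c'\in\Code}f(\bm c'-\bm c)\ge M(q'/q)^n .
\]

For large $n$ the bracket in $f$ is at most $n$. It is positive only if $d\le\delta n+O(\sqrt n)$ and $|I|\le\Delta$. By \eqref{eq:P0} and $R>\RLP(\delta)$, the diagonal contribution $f(\bm0)$ is at most half of $M(q'/q)^n$. For the other terms use \eqref{eq:Pd}. Since $\delta\ge\delta_*$ we have $\eta^2/2\ge\alpha$, so $(\eta^2/2)^d\le\alpha^d(\eta^2/(2\alpha))^{\delta n+o(n)}$. We obtain
\[
B_\Delta(\Code)\ge e^{-o(n)}Mq^{-n}\bar\delta^{-n}(2\alpha/\eta^2)^{\delta n},
\]
which is \eqref{eq:LPgoal}. The last claim of the theorem follows from $h_3(\delta_*)+\delta_*\log\alpha=\log(1+2\alpha)$.
\end{IEEEproof}

\begin{theorem}\label{th:line}
Suppose that $q=5$, or that $q$ is even and $\epsilon\le1/9$. Then $E(R)=\Er(R)$ for $R_1\le R\le C$. If in addition $\epsilon\ge1/50$, then $R_0-R_1>\kappa$ and $R_1<\Rcrit$.
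\end{theorem}

\begin{IEEEproof}
Let $F=R_0-R_1$. By Theorem~\ref{th:LP} and \eqref{eq:SL}, the first claim holds if $F\ge\kappa$, and it is classical if $R_1\ge\Rcrit$. For $\epsilon\le1/50$ one of these two cases occurs, because $\kappa=R_0-\Rcrit$. It remains to show that $F>\kappa$ for $\epsilon\ge1/50$. This also gives $R_1<\Rcrit$, since $\kappa\ge R_0-\Rcrit$.

Use \eqref{eq:param} with $\delta=\delta_*$, so that $\eta=\sqrt{2\alpha}$. Then
\[
F=\log\frac{q'}{1+\eta^2}-h_{q'}(\xi),\qquad
\frac{dF}{d\eta}=-\frac2{1+\eta^2}\Bigl[\eta-\frac{2\rho\log(a/\rho)}{1+\rho^2}\Bigr].
\]
The bracket has the sign of
\[
(a-\rho)\frac{1+\rho^2}{1+a\rho}-2\rho\log\frac a\rho .
\]
For $\epsilon\ge1/50$ we have $\rho\le\min\{0.37,a/e\}$, and there this expression decreases in $\rho$. So $F$ is unimodal in $\epsilon$, and its minimum on an interval is taken at an endpoint. Its values, rounded down, are as follows.
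\[
\begin{array}{c|cc|ccc}
 & \multicolumn{2}{c|}{q\text{ even}} & \multicolumn{3}{c}{q=5}\\
\epsilon & 1/50 & 1/9 & 1/50 & 1/4 & 1/2\\\hline
F & 0.1516 & 0.1353 & 0.1685 & 0.1332 & 0.0917
\end{array}
\]
Since $\kappa<0.1301$, only the case $q=5$, $\epsilon\ge1/4$ is left. There $\eta\ge0.93$ and $\rho\le0.09$, so $dF/d\eta\le-0.47$. With $t=1-2\epsilon$ we have $1-\eta\ge t^2/4$, and hence $F\ge0.0917+0.1175\,t^2$. This exceeds the right side of \eqref{eq:kappa2} by $0.0059-0.0393\,t+0.0753\,t^2$, a quadratic with no real root.
\end{IEEEproof}

\begin{remark}
For $q=5$ and $\epsilon=1/2$ we have $R_1<0.8246$, which gives \eqref{eq:main5}. At the zero-error capacity, \cite[Th.~3]{DP} and Theorem~\ref{th:LP} give
\[
0.1150<\frac25\log\frac43\le\lim_{R\downarrow C_0}E(R)\le\Bigl(1-\frac1{\sqrt5}\Bigr)\log(\sqrt5-1)<0.1172 .
\]
The upper bound of \cite[Th.~7]{DP} is about $0.255$ at this point.
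\end{remark}

\subsection{Bound via constant weight binary subcodes}\label{sec:binary}

Let $\beta(n,m)$ be the minimum of
\[
\frac1k\sum_{i\ne j}(2\alpha)^{\dH(\bm z_i,\bm z_j)}
\]
over all families $\bm z_1,\dots,\bm z_k\in\{0,1\}^n$ with $k\ge m$, repetitions allowed. Passing to a random subfamily shows that $k=\lceil m\rceil$ is optimal. The best exponent that the union bound can certify on the BSC is
\[
U(r)=\limsup_{n\to\infty}\frac1n\log\frac1{\beta(n,e^{nr})}.
\]
The union bound and random coding give
\begin{equation}\label{eq:U}
\EBSC(r)\ge U(r)\ge\log\frac2{1+2\alpha}-r .
\end{equation}

\begin{theorem}\label{th:binary}
Let $R=\log(q/2)+r<C$ with $r>0$. For all $q$ and $\epsilon$,
\begin{equation}\label{eq:binary}
E(R)\le\max\{U(r),\kappa\}.
\end{equation}
If $q$ is even and $\epsilon\le1/9$, then $E(R)=\EBSC(r)$. For $R\le\Rcrit$ the common value is $U(r)$.
\end{theorem}

\begin{IEEEproof}
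For a code $\Code$ of size $M$, an output $\bm y\in\Z_q^n$ and $0\le w\le n$, define the \emph{list}
\begin{equation}\label{eq:list}
\List_{\bm y,w}=\{\bm z\in\{0,1\}^n:\ |\bm z|=w,\ \bm y-\bm z\in\Code\}.
\end{equation}
The sizes of the lists add up to $M2^n$. A pair of codewords with $I=0$ at distance $d$ appears in exactly $2^{n-d}$ lists, each time as a pair at Hamming distance $d$. Therefore
\[
B_0(\Code)=\frac1{M2^n}\sum_{\bm y,w}\ \sum_{\bm z\ne\bm z'\in\List_{\bm y,w}}(2\alpha)^{\dH(\bm z,\bm z')} .
\]
The lists of size less than $m=M2^n/(2(n+1)q^n)$ account for at most half of the total size. So $B_0(\Code)\ge\beta(n,m)/2$. Theorem~\ref{th:union} with $\Delta=0$ now gives $E(R)\le\max\{U(r-\gamma),\kappa\}$ for every $\gamma\in(0,r)$.

Deleting $\lceil n\gamma/r\rceil$ coordinates turns a family of rate $r-\gamma$ into one of rate at least $r$. Each deletion multiplies the sum defining $\beta$ by at most $1/(2\alpha)$. Hence
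\[
U(r-\gamma)\le\Bigl(1-\frac\gamma r\Bigr)U(r)+\frac\gamma r\log\frac1{2\alpha},
\]
and \eqref{eq:binary} follows as $\gamma\to0$.

Now let $q$ be even and $\epsilon\le1/9$. The case $R\ge\Rcrit$ is classical. For $R\le\Rcrit$ it suffices, by \eqref{eq:lower} and \eqref{eq:U}, to show that $E(R)\le U(r)$. Recall from \eqref{eq:U} that $U(r)\ge R_0-R$.

If $\epsilon\le1/50$, then $R_0-R\ge\kappa$ by Theorem~\ref{th:kappa}. If $\epsilon\ge1/50$ and $R\le R_1$, then $R_0-R>\kappa$ by Theorem~\ref{th:line}. In both cases \eqref{eq:binary} gives the claim. If $R_1\le R\le\Rcrit$, Theorem~\ref{th:line} gives $E(R)=R_0-R\le U(r)$.
\end{IEEEproof}

\begin{remark}
For even $q$ and $\epsilon\le1/9$, the lower bound of \cite[Th.~2]{DP} is therefore tight exactly where the expurgated bound is tight for the BSC. Every converse for the BSC, such as those in \cite{litsyn,BM,bur1,bur2}, carries over without loss. The theorem also shows that, for such $\epsilon$, the union bound determines $\EBSC$ below the critical rate. For even $q$ and arbitrary $\epsilon$, \eqref{eq:binary} proves \eqref{eq:maineven} at each rate where $E(R)>\kappa$.
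\end{remark}

\subsection{Bound via interpolation in the crossover probability}\label{sec:interp}

Define
\[
H(t)=0.12\Bigl(1-\frac t{0.16}\Bigr)^+,\qquad A(t)=H(t)-\frac t2,\qquad\Lambda(t)=\int_0^t\frac{A(u)\,du}{2(1-u^2)} .
\]
The function $A$ is decreasing and vanishes at $t=0.096$, so $\Lambda<0.003$. Moreover,
\[
2\Lambda(0.2)\le\frac{0.0096}{1-0.16^2}-0.01<0,
\]
so $\Lambda(t)<0$ for $t\ge0.2$.

\begin{theorem}\label{th:zero}
For all $q$ and $\epsilon$, and $R>\log(q/2)$,
\[
E(R)\le\frac12\log\frac1{2\alpha}+\Lambda(1-2\epsilon)^+ .
\]
In particular, for even $q$, equality \eqref{eq:mainzero} holds when $\epsilon\le2/5$. For larger $\epsilon$ it holds up to an error below $0.003$.
\end{theorem}

When the crossover probability is $1/2$, the lists \eqref{eq:list} are typically large, and Plotkin's argument finds many close pairs in them. We follow a truncated count of these pairs as the crossover probability decreases to $\epsilon$. Differentiating in the channel parameter is familiar from the study of decoding thresholds \cite{TZ}. Here the truncation level moves as well, and it absorbs the effect of the asymmetry of the channel. We need one elementary inequality.

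\begin{lemma}\label{lem:single}
For $t\in[0,1)$ and $s\in[0,1]$ put $p=(1-t)/2$ and
\[
\nu=s\bar s\Bigl[0.16+0.14\Bigl(1-\frac t{0.16}\Bigr)^+\Bigr],\qquad\mu(s,t)=\frac{2^s}{1+s-\nu}.
\]
Then, for all $b\in[0,1]$,
\[
b-p-\mu(s,t)\bigl(\bar p\,b^{1+s}-p\,\bar b^{1+s}\bigr)\le\frac{t+\bar sA(t)}4 .
\]
\end{lemma}

\begin{IEEEproof}
Let $x=1-2b$. Write the odd part of $(1+x)^{1+s}$ as $(1+s)x-g(x)$ and the even part as $1+g_0(x)$. The claim is equivalent to
\[
\nu x-g(x)-t\,g_0(x)\le\frac{\bar s(1+s-\nu)}2A(t)+\frac t2(\bar s+\nu).
\]
The power series of $g$ and $g_0$ have nonnegative coefficients. So $g_0(x)\ge\frac12s(1+s)x^2$, and for $0\le x\le1$
\[
\tfrac16s\bar s(1+s)x^3\le g(x)\le g(1)x^3\le0.4\,s\bar sx^3 .
\]
The last step uses that $g(1)/(s\bar s)=(1+s-2^s)/(s\bar s)$ is the second divided difference of $2^u$ at $0,s,1$. It increases with $s$, up to $2\log2-1<0.4$.

Since $0\le\nu\le0.3s\bar s\le0.06(1+s)$, it is enough to prove that, for $|x|\le1$,
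\begin{equation}\label{eq:affine}
\nu x-g(x)-\frac t2s(1+s)x^2\le0.47\,\bar s(1+s)H(t)+\frac t4\bar s^2 .
\end{equation}
Both sides are affine in $t$ on $[0,0.16]$. Beyond $0.16$ the left side does not increase and the right side does not decrease. So only two values of $t$ need checking.

At $t=0$ the right side is $0.0564\,\bar s(1+s)$. For $x\le0$ the left side is at most $0.1s\bar s$. For $x\ge0$ it is at most
\[
s\bar s\Bigl(0.3x-\frac{1+s}6x^3\Bigr)\le\frac{0.155\,s\bar s}{\sqrt{1+s}} .
\]
Both bounds suffice, because $s/(1+s)\le1/2$ and $s/(1+s)^{3/2}\le2^{-3/2}$.

At $t=0.16$ the right side is $0.04\,\bar s^2$. For $x\ge0$, dropping $g$ and maximizing the quadratic gives at most $0.08\,s\bar s^2/(1+s)\le0.04\,\bar s^2$. For $x\le0$ the left side is at most
\[
x^2\bigl[0.24\,s\bar s-0.08\,s(1+s)\bigr]=0.04\,x^2\bigl[\bar s^2-(1-3s)^2\bigr]\le0.04\,\bar s^2 .
\]
This proves \eqref{eq:affine}.
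\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:zero}]
Let $\Code$ have $M\ge e^{nR}$ words. For a function $F$ of lists with $F(\emptyset)=0$, put
\[
\langle F\rangle_p=\frac1M\sum_{\bm y,w}p^w\bar p^{\,n-w}F(\List_{\bm y,w}).
\]
Write $L$ for the size of a list, so that $\langle L\rangle_p=1$. The members of a list are equally likely and at most one of them is decoded correctly. Hence
\begin{equation}\label{eq:errlist}
\Pe\ge\tfrac12\langle L\,1_{L\ge2}\rangle_\epsilon .
\end{equation}

Let $\List^{i,1}$ and $\List^{i,0}$ be the parts of a list $\List$ with $z_i=1$ and $z_i=0$, and let $b_i=|\List^{i,1}|/L$. Flipping bit $i$ maps $\List^{i,1}_{\bm y,w}$ onto $\List^{i,0}_{\bm y-\bm e_i,w-1}$. So, if $\Xi$ depends only on the size of a list and its pairwise distances, then $\bar p\langle\Xi(\List^{i,1})\rangle_p=p\langle\Xi(\List^{i,0})\rangle_p$. Since $w=\sum_ib_i$, it follows that for any $\Psi$
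\begin{equation}\label{eq:deriv}
p\bar p\,\frac{\partial}{\partial p}\langle\Psi\rangle_p=\langle D\rangle_p,\qquad
D=\sum_{i=1}^n\bigl[(b_i-p)\Psi(\List)-\bar p\,\Xi(\List^{i,1})+p\,\Xi(\List^{i,0})\bigr].
\end{equation}

\emph{The truncated count.} Fix $\gamma\in(0,1/4)$. Let $G(\List)$ be the number of ordered pairs of distinct members of $\List$ at distance at most $(1/2+\gamma)n$. The distances over all $L^2$ ordered pairs add up to at most $nL^2/2$. So at most $L^2/(1+2\gamma)$ pairs are farther apart than this, and
\begin{equation}\label{eq:plotkin}
G\ge\gamma L^2\qquad\text{if }L\ge3/\gamma .
\end{equation}
Let $t$ run from $0$ to $1-2\epsilon$, with $p=(1-t)/2$. Put $\ell_t=2\gamma+\Lambda(t)^+$. Because $\Lambda$ first increases and then decreases,
\begin{equation}\label{eq:ell}
\frac{d\ell_t}{dt}\ge\frac{A(t)}{2(1-t^2)}
\end{equation}
except at one point at most. With $\sigma(u)=\min\{1,u^+\}$ and $\ell=\frac1n\log L$, define
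\[
\tau(\ell)=\sigma\Bigl(\frac{\ell-\gamma}\gamma\Bigr),\qquad s(\ell)=1-\sigma\Bigl(\frac{\ell-\ell_t}\gamma\Bigr),\qquad V=L\exp\Bigl(n\int_0^\ell s(u)\,du\Bigr),
\]
and
\[
\Psi=\bar\tau G+\tau V,\qquad\Xi=\mu(s,t)\Psi .
\]
If $\tau<1$, then $s=1$, $\mu=1$ and $V=L^2$. It follows that
\begin{equation}\label{eq:Psi}
\Psi\le V1_{L\ge2}\le e^{n(\ell_t+\gamma)}L\,1_{L\ge2},\qquad\frac{\partial\Psi}{\partial\ell_t}=n\bar s\,\Psi .
\end{equation}

\emph{The derivative.} We claim that, uniformly over lists and over $t$,
\begin{equation}\label{eq:Dbound}
D\le\frac n4\bigl[(1+2\gamma)t+\bar sA(t)+o(1)\bigr]\Psi .
\end{equation}
Let $D_G$ be the value of $D$ when $\Psi$ and $\Xi$ are both replaced by $G$. A pair at distance $d$ in a list of weight $w$ shares $w-d/2$ ones and $n-w-d/2$ zeros. If it is counted by $G$, it contributes
\[
(w-np)-\bar p\,(w-d/2)+p\,(n-w-d/2)=td/2
\]
to $D_G$. Thus $D_G\le\frac n4(1+2\gamma)tG$. This proves \eqref{eq:Dbound} for $\ell\le\gamma$, where $D=D_G$.

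Suppose that $\ell>\gamma$. Then $\Psi\ge\gamma V$ for large $n$, by \eqref{eq:plotkin}. Consider a sublist $\List'$ of size $bL$. We have
\[
\Xi(\List')=\mu\bigl[\bar\tau\,G(\List')+\tau\,b^{1+s}V\bigr]+o(1)V,
\]
where $\mu,\tau,s,V$ are the values for $\List$. Indeed, if $b<1/n$, both $\Xi(\List')$ and the main term are $O(V/n)$. If $b\ge1/n$, passing to $\List'$ changes $\ell$ by at most $(\log n)/n$. The functions $\tau$, $s$ and $\mu$ are Lipschitz in $\ell$, and $V(\List')=b^{1+s}V(1+o(1))$. Also $G(\List')\le V$ whenever $\tau(\List')<1$. Substituting in \eqref{eq:deriv},
\[
D=\bar\tau D_G+\tau V\sum_i\bigl[b_i-p-\mu(\bar p\,b_i^{1+s}-p\,\bar b_i^{1+s})\bigr]+o(n)\Psi .
\]
Lemma~\ref{lem:single} now gives \eqref{eq:Dbound}, since $\bar s\,\tau V=\bar s\,\Psi$.

\emph{Integration.} Let $\Phi(t)=\langle\Psi\rangle_p$, and note that $p\bar p=(1-t^2)/4$. By \eqref{eq:deriv} and \eqref{eq:ell}--\eqref{eq:Dbound},
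\[
\Phi'(t)=-\frac{2\langle D\rangle_p}{1-t^2}+n\frac{d\ell_t}{dt}\langle\bar s\,\Psi\rangle_p\ge-n\,\frac{(1+2\gamma)t+o(1)}{2(1-t^2)}\,\Phi(t).
\]
By \eqref{eq:plotkin}, $\Psi\ge L$ whenever $L\ge3/\gamma$. As $R>\log(q/2)$,
\[
\Phi(0)\ge1-\frac{3(n+1)q^n}{\gamma M2^n}\ge\frac12
\]
for large $n$. At $t=1-2\epsilon$ we have $1-t^2=4\alpha^2$, so integration gives $\Phi(t)\ge(2\alpha)^{(1+2\gamma)n/2}e^{-o(n)}$. By \eqref{eq:errlist} and \eqref{eq:Psi},
\[
E(R)\le\frac{1+2\gamma}2\log\frac1{2\alpha}+3\gamma+\Lambda(1-2\epsilon)^+ .
\]
Let $\gamma\to0$. For even $q$, the matching lower bound is the one in \eqref{eq:gap}.
\end{IEEEproof}

\begin{remark}\label{rem:open}
Identity \eqref{eq:maineven} remains open in general for $1/9<\epsilon<1/2$, and \eqref{eq:mainzero} remains open for $2/5<\epsilon<1/2$. Sharper estimates should enlarge both ranges, but neither argument as it stands can reach $\epsilon=1/2$. For even $q$, the exponents in question tend to $0$ as $\epsilon\to1/2$. The constant $\kappa$ does not, as the sequence $m=(1,1)$ in \eqref{eq:kappa} shows. In Lemma~\ref{lem:single}, no choice of $\mu$ allows $A(0)\le0$, because for $0<s<1$ the function $b^{1+s}-\bar b^{1+s}$ is not affine. Both obstacles come from large lists whose coordinates are unevenly biased. Theorem~\ref{th:union} makes no use of the rate of the code, and the proof of Theorem~\ref{th:zero} uses it only at $t=0$. A proof for all $\epsilon$ will probably have to use it more fully.
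\end{remark}

\end{document}
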